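# Stochastic Petri Nets: Characterizing Ergodicity, Recurrence and Boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study *stochastic Petri nets (SPN)*, the timed Petri nets in which transitions fire after exponentially distributed delays. Rates are constant, and there are no inhibitor arcs, priorities or immediate transitions. Under random delays the counterpart of boundedness is ergodicity, i.e., the existence of a steady state. We answer three questions about it.

(i) *Ergodicity conditions:* for which rates is a net ergodic? We determine exactly which answers occur when one parameter varies. The values where a net is ergodic and those where it is transient form two disjoint effectively $F_\sigma$ sets, and every such pair occurs. For example, one net is ergodic if the ratio of two of its rates is rational, transient if it is an irrational algebraic number, and null recurrent if it is transcendental.

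(ii) *Decidability:* ergodicity is undecidable. It is $\Sigma^0_2$-complete already for one fixed net with one variable rate. It remains undecidable for nets where the answer does not depend on the rates at all.

(iii) *The steady state:* the stationary distribution is not computable, even for nets known to be ergodic.

## 1. Introduction

Time has been added to Petri nets in two main ways. In the first, delays are chosen nondeterministically from given intervals. For dense-timed nets of this kind, Abdulla, Mahata and Mayr [AMM07] showed that several questions about long-run behavior are decidable, among them whether the number of tokens is bounded. In the second, delays are random. This yields *stochastic Petri nets* [Mol82], a standard model in performance evaluation.

Behind boundedness lies the question whether a system keeps up with its load. With random delays, the worst case does not answer it: a queue with a fast server is unbounded, yet usually short. One asks instead whether the number of tokens is bounded *in probability*. For a net that can always return to its initial marking, this is equivalent to *ergodicity*.

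We use the plainest version of the model.

- Places are unbounded.
- Every transition has a constant rate, independent of the marking.
- Enabling is as in untimed nets. Nothing can test a place for emptiness.

**Ergodicity Conditions.** Conditions on the rates that characterize ergodicity have been sought since the 1980s. Florin and Natkin treated nets with one unbounded place [FN86] and proposed an extension to several [FN89]. Brázdil, Kiefer, Kučera and Novotný [BKKN15] gave a counterexample to the latter work and analyzed non-degenerate systems with two counters. Explicit conditions are known for a class of product-form nets [BHJ17], and Bause [Bau03] studied nets whose ergodicity is sensitive to changes of the parameters.

Theorem 3.1 describes all conditions on one parameter that can arise. They are subject only to the restriction that holds for any computable family of Markov chains. The set of ergodic parameter values can be the rationals, or a Cantor set.

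**Decidability.** Ergodicity is undecidable for random walks in the orthant [Gam02]. Related results concern deterministic priority queueing networks [GK09] and Hawkes processes with inhibition [BK26]. These models can test for zero or inhibit events. Petri nets whose rates grow with the marking can make the error of a zero test arbitrarily small [SCWB08]. Finkel, Haddad and Ye [FHY23] used such weights to prove the undecidability of *decisiveness*, a recurrence property introduced by Abdulla, Ben Henda and Mayr [ABM07].

Neither mechanism is available here. A transition that is enabled stays enabled when tokens are added, and it fires next with a probability bounded away from zero. Thus simulated zero tests keep failing at a constant rate. To our knowledge, the decidability of ergodicity for SPN was open. In Section 4 we show that ergodicity is $\Sigma^0_2$-complete and recurrence is $\Pi^0_2$-complete. These are the degrees of the corresponding problems for arbitrary probabilistic programs [KK15].

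**The Steady State.** In Section 5 we show that a guarantee of ergodicity does not make the steady state computable. For random walks with zero tests, Gamarnik [Gam07] proved that stationary probabilities cannot be computed exactly. Our result also excludes approximation.

**Method.** Data are stored as differences of large token counts, and the unavoidable wrong firings cancel in the mean. Several ingredients are borrowed. Computing piecewise linear functions on differences is known from reaction networks [CDS14], and simulating machines by piecewise linear maps from [KCG94]. Growing oscillations as a cause of instability go back to [RS92]. Restarting an unreliable simulation with a larger budget follows [May03]. Our rate-independent test of a place extends von Neumann's method for removing the bias of a coin [vN51].

## 2. Stochastic Petri Nets

A *Petri net* has finite sets of places and transitions, an input and an output multiset of places for each transition, and an initial marking $M_{\rm init}$. We assume that $M_{\rm init}$ enables some transition. The net is

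- *ordinary* if all these multisets are sets,
- *reversible* if $M_{\rm init}$ is reachable from every reachable marking,
- *live* if from every reachable marking every transition can eventually fire.

**Definition 2.1.** An *SPN* is a Petri net with a rate $\lambda(\tau)>0$ for each transition $\tau$. Each $\tau$ has an independent Poisson clock of rate $\lambda(\tau)$. When this clock rings, $\tau$ fires if it is enabled.

A reversible SPN is an irreducible Markov chain on its reachable markings. Its *return time* is the first time at which a firing produces $M_{\rm init}$. The SPN is *transient* if this time is infinite with positive probability, and *recurrent* otherwise. A recurrent SPN is *ergodic* if the mean return time $m$ is finite, and *null recurrent* otherwise.

We use the following standard facts (see [Nor97]).

- An ergodic SPN converges to a stationary distribution, which gives $M_{\rm init}$ the probability $1/(\lambda_0m)$. Here $\lambda_0$ is the total rate enabled at $M_{\rm init}$.
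- In a non-ergodic SPN, the probability of each finite set of markings tends to $0$. So ergodicity is boundedness in probability.
- Since the rates are constant, the classification is unchanged if we count firings instead of time, or uniformize the chain.
- If some finite set is reached almost surely from every reachable marking, the SPN is recurrent. If it is always reached in finite mean time, the SPN is ergodic.

**Definition 2.2.** A set $E\subseteq(0,1)$ is *effectively $F_\sigma$* if $(0,1)\setminus E=\bigcap_i U_i$, where each $U_i$ is a union of open rational subintervals of $(0,1)$ that an algorithm enumerates from $i$.

We also need an intermediate model.

**Definition 2.3.** In a *coin net*, every transition has a positive integer rate, consumes one token from each of at most two places, and has two output multisets, called *heads* and *tails*. For $p\in(0,1)$, the SPN $N(p)$ is obtained from a coin net $N$ by splitting each transition of rate $\lambda$ into a heads version of rate $p\lambda$ and a tails version of rate $(1-p)\lambda$.

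## 3. Ergodicity Conditions

Consider a reversible SPN with two distinguished transitions $\mathit{hd}$ and $\mathit{tl}$. Its *parameter* is
$$p=\frac{\lambda(\mathit{hd})}{\lambda(\mathit{hd})+\lambda(\mathit{tl})}.$$

**Theorem 3.1.**

1. *Let $\mathit{hd}$ and $\mathit{tl}$ have rates $p$ and $1-p$, and fix rational values for all other rates. The set of $p$ where the net is ergodic and the set where it is transient are disjoint and effectively $F_\sigma$.*
2. *Given disjoint effectively $F_\sigma$ sets $E_+,E_-\subseteq(0,1)$, one can construct an ordinary, live and reversible Petri net such that, for every assignment of positive real rates, it is ergodic if $p\in E_+$, transient if $p\in E_-$, and null recurrent otherwise.*

Part 1 is easy. Part 2 is proved in four steps.

**Step 1.** We describe $E_+$ and $E_-$ by a program that reads $p$.

**Step 2.** We show that coin nets approximately implement walks in $\mathbb Z^d$ whose moves have piecewise linear guards.

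**Step 3.** We construct a walk that runs the program. It expands while the program's checks succeed and collapses when one fails.

**Step 4.** We turn the coin net into an ordinary net whose behavior depends on the rates only through $p$.

### 3.1. Step 1: Translating Sets to Programs

A *program* has locations $1,\dots,Q$, finitely many counters over $\mathbb N$, and two real variables $w,g$. Write
$$[x]=\max(-1,\min(1,x)),\qquad \chi(w)=\max(0,\min(1,\tfrac32-2|w|)).$$
Each location carries one of the following instructions, together with its successor locations.

- $c:=0$, or $c:=c+1$, or a *test*, which branches on $c=0$ and decrements $c$ if it is positive.
- A *real instruction*: $w:=0$, $\ g:=0$, $\ w:=[(2p-1)/4]$, $\ w:=[2w\pm\frac14]$, $\ g:=\max(g,\chi(w))$ or $g:=\min(g,1-\chi(w))$.
- *check*, which changes nothing. The net of Step 3 will survive it if $g=1$ and collapse if $g=0$.

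The control flow does not depend on $p$. A *generator* is a program without *check*, started with all values $0$. Let $g_i(p)\in[0,1]$ be its value of $g$ after $i$ steps.

**Lemma 3.2.** *From $E_+$ and $E_-$ one can construct a generator such that $g_i(p)$ is eventually $0$ for $p\in E_+$, is eventually $1$ for $p\in E_-$, and takes each of these values infinitely often for all other $p\in(0,1)$.*

*Proof.* For a closed dyadic interval $I\subseteq[0,1]$, let $3I$ be the closed interval with the same center and three times the length. For an effectively $F_\sigma$ set $E$, we first enumerate a list of dyadic intervals such that

- each $p\notin E$ lies in $I$ for infinitely many entries $I$;
- each $p\in E$ lies in $3I$ for only finitely many entries $I$.

We may assume that the sets $U_i$ decrease. By compactness, the pairs $(i,I)$ with $3I\subseteq U_i$ can be enumerated without repetition. Keep $(i,I)$ unless $I\subseteq I'$ for a pair $(i,I')$ kept earlier.

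If $p\notin E$, then for every $i$ some kept pair $(i,I)$ has $p\in I$. If $p\in E$, then $p\in3I$ is possible only for the finitely many $i$ with $p\in U_i$. Fix such an $i$. At some stage, one or two enumerated intervals cover a neighborhood of $p$. Every sufficiently short dyadic $I$ with $p\in3I$ lies in one of them, and is discarded if it comes later. Only finitely many intervals remain.

The generator interleaves the enumerations for $E_+$ and $E_-$. For an entry $I$ with center $c$, it executes $w:=[(2p-1)/4]$ and then one instruction $w:=[2w\pm\frac14]$ per binary digit of $I$. With the appropriate signs this gives $w=[(p-c)/(2|I|)]$. Hence $\chi(w)=1$ if $p\in I$, and $\chi(w)=0$ if $p\notin3I$. It then executes $g:=\max(g,\chi(w))$ if the entry belongs to the list for $E_+$, and $g:=\min(g,1-\chi(w))$ otherwise.

If $p\in E_+$, then $g$ increases only finitely often. It is set to $0$ infinitely often, since $p\notin E_-$. The case $p\in E_-$ is symmetric. For other $p$, both values are set infinitely often. ∎

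Fix any generator $\Gamma$. Let $j_0=1$ and $j_{i+1}=2^{2^{j_i}}$. Put $\mathit{st}(j)=i$ for $j_i\le j<j_{i+1}$, and $\mathit{st}(0)=0$. The program $\Pi$ has a special counter $J$ and repeats the following *pass*, which starts at location $1$.

1. Set $w$, $g$ and all counters other than $J$ to $0$.
2. Empty $J$ into two auxiliary counters. Execute $J:=0$ and $J:=J+1$, and empty the first auxiliary counter into $J$.
3. Compute $\mathit{st}(j)$ from the second auxiliary counter, which holds the old value $j$ of $J$.
4. Run $\Gamma$ for $\mathit{st}(j)$ steps.
5. Execute *check* and go to location $1$.

Item 3 takes $O(j+1)$ steps, by repeated halving. So *pass $j$*, the pass started with $J=j$, takes between $j$ and $O(j+1)$ steps. It reaches its check with $g=g_{\mathit{st}(j)}(p)$ and is followed by pass $j+1$. Moreover, every cycle through location $1$ in the control graph executes $c:=0$ for every counter $c$.

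### 3.2. Step 2: Implementing Guarded Walks

Let $v_1,\dots,v_d$ be integer variables. *Terms* are built from them by rational linear combinations and the positive part $f^+$. Thus $f^-=(-f)^+$, $|f|$, $\max$ and $\min$ are available. Terms are Lipschitz and positively homogeneous.

A *guard* is built from inequalities $f>f'$ between terms by $\wedge$ and $\vee$. Its *margin* is the term obtained by replacing $f>f'$, $\wedge$, $\vee$ with $f-f'$, $\min$, $\max$. A *move* consists of a guard and two vectors in $\mathbb Z^d$, for heads and tails. They are equal unless we say otherwise. A *guarded walk* is a finite set of moves, together with the unguarded *free moves* $v_i:=v_i\pm1$.

**The net of a walk.** After clearing denominators, we have terms $D_1,\dots,D_{d'}$, called *nodes*, which include a positive multiple of every margin and satisfy
$$D_i=v_i\quad(i\le d),\qquad D_i=\sum_{k<i}\big(\alpha_{ik}D_k^++\alpha'_{ik}D_k^-\big)\quad(i>d)$$
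with integer coefficients. Node $i$ gets two places $P_i^+,P_i^-$. In a marking $M$ it has a *difference* and an *overlap*,
$$\Delta_i=M(P_i^+)-M(P_i^-),\qquad o_i=\min\big(M(P_i^+),M(P_i^-)\big).$$
The value of the variable $v_i$ is $\Delta_i$. The initial marking is empty, and all transitions will preserve
$$\Delta_i=\sum_{k<i}\big(\alpha_{ik}M(P_k^+)+\alpha'_{ik}M(P_k^-)\big)\qquad(i>d).\tag{1}$$
There are two kinds of transitions.

- A move with vector $e$ adds $e_i^+$ tokens to $P_i^+$ and $e_i^-$ tokens to $P_i^-$, for $i\le d$. If it has a guard, it also takes and returns a token of the positive place of the guard's node.
- The *cancellation* at node $i$ removes one token from each of $P_i^+$ and $P_i^-$.

Each transition is completed as follows. For $i=d+1,\dots,d'$ in turn, its effect on the earlier nodes changes the right side of (1) by a constant $\delta$. We let it add $\delta^+$ tokens to $P_i^+$ and $\delta^-$ tokens to $P_i^-$. In particular, a cancellation adds tokens only to later nodes.

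Moves have rate $1$. Let $\varepsilon=10^{-6}$. The cancellation at node $i$ has rate $2(\iota_i+1)/\varepsilon$. Here $\iota_i$ is the sum, over all moves and all earlier cancellations, of the rate times the largest number of tokens added to node $i$. This defines a coin net.

By (1), a reachable marking is determined by $v$ and the overlaps. Call it *canonical* if all overlaps are $0$. Firing cancellations in the order of the nodes makes any marking canonical. A free move followed by a bounded number of cancellations leads from the canonical marking of $v$ to that of any neighbor of $v$. Hence the net is reversible, and all canonical markings are reachable.

**Calm runs.** Let $n$ be large and put $\eta=n^{1/4}$. Constants in $O(\cdot)$ depend only on the walk, unless stated otherwise. All statements below assume $n\ge n_0/2$ for a sufficiently large $n_0$. These constants, and $n_0$, can be computed from the estimates.

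A run is *$n$-calm* if the following holds for every transition of $N(p)$, of rate $\lambda$ say, and every interval $I\subseteq[0,1000n]$. Up to an error of $n^{1/10}(1+\sqrt{|I|})$, its clock rings $\lambda|I|$ times in $I$, and its number of firings in $I$ is $\lambda$ times the length of time for which it is enabled in $I$.

The rings form a Poisson process. So do the firings, when time is counted only while the transition is enabled. Chernoff's bound for the $O(n^2)$ intervals with integer endpoints, together with monotonicity, shows that from any marking
$$\Pr(\text{the run is not $n$-calm})\le\exp(-n^{1/20}).\tag{2}$$
The error is $O(n^{3/5})$. For every fixed $\delta>0$ it is also at most $\delta|I|+O(n^{1/5})$.

We often use the following *barrier argument*. Let $f$ be a function of the run with jumps of size $O(1)$, and let $c,e\ge0$. Suppose that $f(t)-f(s)\le-c(t-s)+e$ whenever $f>h$ throughout $[s,t]$. Then
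$$f(t)\le\max(f(0)-ct,\,h)+e+O(1).$$
To see this, take for $s$ the start of the current excursion above $h$.

For a sufficiently large constant $C_0$, call a guard *on* if its margin exceeds $C_0\eta$, and *off* if its margin is below $-C_0\eta$.

**Lemma 3.3.** *In an $n$-calm run the following hold up to time $1000n$.*

1. $o_i(t)\le(o_i(0)-t)^++O(n^{1/5})$.
2. *Suppose that all overlaps are at most $2\eta$ during an interval $I$. Each move fires at most $(1+\varepsilon)|I|+O(\eta)$ times in $I$. If its guard is on throughout $I$, it is enabled throughout and fires at least $(1-\varepsilon)|I|-O(\eta)$ times. If its guard is off throughout $I$, it fires at most $\varepsilon|I|+O(\eta)$ times.*

*Proof.* In an interval $I$, at most $(\iota_i+\frac12)|I|+O(n^{1/5})$ tokens are added to node $i$. While $o_i>0$ the cancellation is enabled, and each of its firings lowers $o_i$ by one. The barrier argument gives part 1.

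For part 2, induction along (1) gives $\Delta_i=D_i(v)+O(\eta)$. Let $i$ be the node of the guard. If the guard is on, then $P_i^+$ is marked. So the first two bounds follow from calmness.

If the guard is off, then $P_i^-$ is marked, and the move is enabled only while $o_i>0$. Let $t^*$ be the total length of this time. Cancellations can remove only the initial overlap and the added tokens, so
$$2(\iota_i+1)\,t^*/\varepsilon\le(\iota_i+1)|I|+O(\eta).$$
Thus $t^*\le\varepsilon|I|/2+O(\eta)$, and calmness gives the last bound. ∎

We say that $f$ has *slope at most $c$* on an interval if $f(t)-f(s)\le c(t-s)+O(\eta)$ for all $s\le t$ in it. Lower bounds on slopes are defined likewise.

### 3.3. Step 3: Running the Program

**Intuition.** A move whose guard is off still fires occasionally, so a variable cannot be protected by switching its moves off. Instead we switch two opposite moves *on*. Its drift is then exactly zero. A point rotating around the origin schedules the updates, and one revolution executes one instruction. All data grow by one percent per instruction, which makes the relative errors summable.

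The net also reaches markings that encode nothing sensible, for instance an infinite counter value. These are handled by a timer that shrinks unless it is refilled at location $1$. Once it sinks to the level of the random fluctuations, these trigger a collapse.

#### 3.3.1. Encoding the instructions

Let $K=1.01$, $\beta=1.001$ and $\gamma=10^{-4}/Q$. We use a vector $x=(u,q,z_1,z_2,\dots,w,g,\theta)$, with one $z_i$ per counter of $\Pi$. A configuration with location $\ell$, counter values $c_i$ and real values $\bar w,\bar g$ is encoded, for any *unit* $u>0$, by
$$q=u\ell/Q,\qquad z_i=u\beta^{-c_i},\qquad w=u\bar w,\qquad g=u\bar g.$$
The coordinate $\theta$ is the timer.

A *case* $\kappa$ is a location $\ell$ together with, for a test, one of its two outcomes. Its *defect* $d_\kappa(x)$ is the maximum of the following terms:

- $|q-u\ell/Q|$, and $|x_i|-u$ for every coordinate $x_i$;
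- $u-z_i$ for the zero outcome of a test of counter $i$, and $z_i-u/\beta$ for the other outcome;
- $u-g$ for a check.

For $u>0$ and $\kappa\ne\kappa'$ we have $d_\kappa+d_{\kappa'}\ge\min(1/Q,\,1-1/\beta)\,u\ge9\gamma u$.

Each case has a vector of terms $L_\kappa(x,\nu)$, where the extra variable $\nu$ stands for $pu$. It first applies the instruction to the encoding. Thus $q$ becomes $u\ell'/Q$ for the successor $\ell'$, and $z_i$ becomes $u$, $z_i/\beta$ or $\beta z_i$ for a reset, increment or decrement. Real instructions are made homogeneous by replacing $1$ with $u$ and $p$ with $\nu$. It then multiplies all coordinates by $K$. The exception is the timer, whose new value is $Ku$ if $\ell=1$ and $\theta/4$ otherwise.

Define, coordinatewise,
$$F(x,\nu)=\max_\kappa\Big(L_\kappa(x,\nu)-\tfrac2\gamma\big(d_\kappa(x)-3\gamma u\big)^+\Big).$$
Suppose that $u>0$ and $d_\kappa(x)\le3\gamma u$. Then all coordinates of all $L_{\kappa'}$ lie in $[-2u,2u]$, and each $\kappa'\ne\kappa$ is penalized by at least $6u$. Hence $F(x,\nu)=L_\kappa(x,\nu)$.

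#### 3.3.2. The walk

The walk has two *clock variables* $a,b$, with radius $\rho=|a|+|b|$. Its other variables are called *registers*. They are the coordinates of $x$, those of a second vector $y$ of the same length, $\mu$, $\nu$, and a *flag* $\xi$.

Let $\mathit{Grow}$ be the guard $4\xi<\rho\wedge\rho<20u$. The clock has eight moves.

| Guard | Effect | Guard | Effect |
|---|---|---|---|
| $b>0$ | $a:=a-100$ | $b<0$ | $a:=a+100$ |
| $a>0$ | $b:=b+100$ | $a<0$ | $b:=b-100$ |
| $a>0$ | $a:=a-1$ | $a<0$ | $a:=a+1$ |
| $a>0\wedge\mathit{Grow}$ | $a:=a+2$ | $a<0\wedge\mathit{Grow}$ | $a:=a-2$ |

Let $R=10^4$. Each register $r$ has an *up move* and a *down move*:
$$r:=r+R\ \text{ if }\ r<-\rho\vee(r<\rho\wedge\mathit{Up}_r),$$
$$r:=r-R\ \text{ if }\ r>\rho\vee(r>-\rho\wedge\mathit{Down}_r).$$
There are two modifications. The moves of $\nu$ have step $3R$. On heads, the up and down moves of $\mu$ add their step to $\nu$ as well.

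Number the quadrants of the $(a,b)$-plane counterclockwise. Let $\mathit{Not}_i$ say that $(a,b)$ lies outside quadrant $i$; for example, $\mathit{Not}_1$ is $a<0\vee b<0$. Registers are *scheduled* as follows.

| Quadrant | Registers | Target |
|---|---|---|
| 1 | $\mu,\nu$ | $0$ |
| 2 | $\mu$ | $u$ |
| 3 | $y$ | $F(x,\nu)$ |
| 4 | $x$ | $y$ |

For $r\neq\xi$, the guard $\mathit{Up}_r$ is the conjunction of $\mathit{Not}_i\vee r<f$ over the quadrants $i$ in which $r$ is scheduled, where $f$ is its target. The guard $\mathit{Down}_r$ is the same with $r>f$.

For the flag, $\mathit{Up}_\xi$ is omitted, and
$$\mathit{Down}_\xi\ =\ \xi>0\ \wedge\ \big(\mathit{Not}_1\vee(\mathit{Ok}\wedge S\xi<\theta)\big),$$
$$\mathit{Ok}\ =\ 10u<\rho\ \wedge\ \rho<40u\ \wedge\ \min_\kappa d_\kappa(x)<\gamma u.$$
The absolute constant $S\ge64$ is chosen in Lemma 3.7. Let $N_\Gamma$ be the coin net of this walk.

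The absolute values of the steps acting on any one register, or on $a$ and $b$ together, sum to less than $10^5$. By Lemma 3.3, we can therefore compute slopes up to an error of $0.1$ by giving rate $1$ to moves that are on, rate $0$ to moves that are off, and a rate in $[0,1]$ to the others.

#### 3.3.3. One revolution

The motion of the clock is divided into *quarters*. Quarter 1 ends when $a$ becomes negative, quarter 2 when $b$ next becomes negative, quarter 3 when $a$ next becomes positive, and quarter 4 when $b$ next becomes positive.

**Lemma 3.4.** *Consider an $n$-calm run before time $1000n$, with overlaps at most $2\eta$. Suppose that quarter $i$ is started in the closed quadrant $i$ with radius $\rho_0\ge n/5$.*

1. *The quarter lasts at most $\rho_0/98$. If it starts within distance $100$ of the half-axis through which the quadrant is entered, it lasts at least $\rho_0/102$.*
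2. *Apart from an initial and a final period of length $O(\eta)$, the guard $\mathit{Not}_i$ is off and the other three are on.*
3. *The slope of $\rho$ lies in $[-1.1,1.1]$. It is at least $0.9$ if $\mathit{Grow}$ is on throughout, and at most $-0.9$ if $\mathit{Grow}$ is off throughout.*

*Proof.* Let $i=1$. While $a>C_0\eta$, the slope of $b$ lies in $[99.9,100.1]$. So after time $O(\eta)$ we have $b>C_0\eta$, and this persists until $a\le C_0\eta$. While both exceed $C_0\eta$, the slope of $a$ lies in $[-101.1,-98.9]$. In $\rho=a+b$ the steps of size $100$ cancel, which leaves the stated slopes. Once $a\le C_0\eta$, the value of $b$ is of order $n$. Then $a$ has slope at most $-96$ and becomes negative within time $O(\eta)$.

For $i=2$, the variable $a$ has slope at most $-96$ while $b>C_0\eta$, and $b$ has slope in $[-100.1,-99.9]$ while $a<-C_0\eta$. The same argument applies. The other two quarters are symmetric. ∎

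During the exceptional periods in part 2, every variable changes by $O(\eta)$. We absorb these changes into the error terms.

**Definition 3.5.** The *size* $|M|$ of a marking is the maximum of $\rho$, the absolute values of the registers, and the overlaps. A marking is *regular of scale $n$* if $\rho=n$, $a>0$, $0<b\le100$, all registers lie in $[-2n,2n]$, and all overlaps are at most $n^{1/4}$. The next four quarters form a *round*. A regular marking is

- *dead* if $\xi\ge n/2$;
- *valid* if $n/50\le u\le n/8$ and $d_\kappa(x)\le2\gamma u$ for some $\kappa$, which is then unique and is called its case;
- *balanced* if $15u\le n\le25u$ and $|\xi|\le u^{3/4}$;
- *safe* if it is balanced, $\theta\ge n^{4/5}$, and $d_\kappa(x)\le\gamma u/2$ for some $\kappa$.

Safe markings are valid. In the next two lemmas, unprimed values refer to the start of a round and primed values to its end.

**Lemma 3.6.** *In an $n$-calm run from a regular marking $M$ of scale $n$, the round lasts between $n/27$ and $n/23$, keeps $\rho$ in $[0.95n,1.05n]$, and ends in a regular marking $M'$. Moreover:*

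(a) *If $M$ is dead, then $M'$ is dead and $n'\le0.97n$.*

(b) *If $M$ is not valid, then $M'$ is dead.*

(c) *If $M$ is valid with case $\kappa$, then $\|x'-L_\kappa(x,pu)\|_\infty\le n^{2/3}$.*

(d) *If $M$ is safe, then $M'$ is balanced.*

*Proof.* By Lemma 3.3, the overlaps stay below $2\eta$ and are $O(n^{1/5})$ at the end. Four applications of Lemma 3.4 give the bounds on duration and radius. They also give $n'\ge1.03n$ if $\mathit{Grow}$ is on throughout, and $n'\le0.97n$ if it is off throughout. For every register $r$,
$$|r|-\rho\ \text{ has slope at most }-R/2\ \text{ while it exceeds }C_0\eta.\tag{3}$$
So $|r|\le2n+O(\eta)$ throughout and $|r|\le\rho+O(\eta)$ at the end. Hence $M'$ is regular.

For a register $r\ne\nu$, let $W_r(t)$ be the sum of the steps of its up, down and free moves over all *rings* up to time $t$, whether or not they fire. This is a symmetric random walk, and by calmness it varies by $O(n^{3/5})$. While the up move is enabled, the increments of $r$ are at least those of $W_r$. While the down move is enabled, they are at most those of $W_r$. With the barrier argument we obtain three rules.

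- *Holding.* Let $r\ne\nu,\xi$ be unscheduled. Its up move is enabled when $r\le0.9n$, and its down move when $r\ge-0.9n$. If it starts in $[-n/2,n/2]$, it follows the increments of $W_r$ up to $O(\eta)$. Otherwise $|r|$ stays above $0.4n$.
- *Writing.* Let $r$ be scheduled in a quarter, and let its target stay in an interval contained in $[-n/2,n/2]$. The distance of $r$ from this interval has slope at most $-R/2$ while it exceeds $C_0\eta$. So it never grows by more than $O(\eta)$, and it is $O(\eta)$ at the end of the quarter. This includes $r=\nu$, whose own steps dominate those it receives from $\mu$.
- *The flag.* The up move of $\xi$ is on whenever $\xi\le0.9n$. Hence $\xi$ never falls more than $O(n^{3/5})$ below a level $h\le0.9n$ that it has reached. If $\mathit{Down}_\xi$ is off during quarter 1, then $\xi$ rises with slope at least $R/2$ until it reaches $0.9n$, and $M'$ is dead.

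(a) We have $\xi\ge0.4n$ throughout. So $\mathit{Grow}$ and $S\xi<\theta$ are both off.

(b) It suffices to show that $\mathit{Ok}$ is off during quarter 1. If $\|x\|_\infty\le n/2$, then $x$ is held up to $O(n^{3/5})$. One of $u<n/50$, $u>n/8$ and $\min_\kappa d_\kappa>2\gamma u$ holds, so a conjunct of $\mathit{Ok}$ fails by an amount of order $n$. If $\|x\|_\infty>n/2$, then some coordinate stays above $0.4n$ in absolute value. At each moment, either $u\ge n/8$ and the first conjunct is off, or $u<n/8$ and the third is off.

(c) Here $\|x\|_\infty\le n/7$, so $x$ is held up to $O(n^{3/5})$ during quarters 1 to 3. After quarter 1, both $\mu$ and $\nu$ are $O(\eta)$. Quarter 2 writes $\mu=u+O(n^{3/5})$, and quarter 3 holds this value.

In quarters 2 and 3, both moves of $\nu$ are enabled as long as $|\nu|\le0.9n$, so together they contribute $O(n^{3/5})$. The heads and tails versions of a move of $\mu$ are enabled at the same times. By calmness, the heads make up a fraction $p$ of its firings, up to an additive error $O(n^{3/5})$. Thus $\nu-p\mu=O(n^{3/5})$ throughout these two quarters.

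In quarter 3, the defect of $\kappa$ stays below $3\gamma$ times the current unit, so $F=L_\kappa$ at the current values. Hence $y$ receives $L_\kappa(x,pu)+O(n^{3/5})$. Quarter 4 holds $y$ and copies it to $x$.

(d) By (c), $1.009u\le u'\le1.011u$. During quarter 1 the guard $\mathit{Ok}$ is on, and so is $S\xi<\theta$ as long as $\xi\le2n^{3/4}$. Thus the down move of $\xi$ is enabled in all four quarters whenever $C_0\eta<\xi\le2n^{3/4}$. It follows that $|\xi'|\le u^{3/4}+O(n^{3/5})\le(u')^{3/4}$.

During the round the unit stays within $O(n^{3/5})$ of $[u,1.02u]$. So $\mathit{Grow}$ is on throughout if $n\le18u$, and then $n'/u'\ge n/u$. It is off throughout if $n\ge22u$, and then $n'/u'\le n/u$. In all cases the ratio changes by less than $7\%$. Hence it stays in $[15,25]$. ∎

We call a round *successful* if it satisfies all conclusions of Lemma 3.6. This depends only on the run during the round. By (2), a round fails with probability at most $\exp(-n^{1/20})$.

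**Lemma 3.7.** *There are absolute constants $B,S$ with the following property. Let $M$ be valid, not dead, and at a location other than $1$. Put $V=\theta^++B\sqrt n$. Put $V'=(\theta')^++B\sqrt{n'}$ if the round is successful and $M'$ is not dead, and $V'=0$ otherwise. Then $\mathbb E V'\le V/2$.*

*Proof.* Let $y_\theta$ be the timer coordinate of $y$. Let $Y$ be the sum of the oscillations of $W_\theta$ and $W_{y_\theta}$ on $[0,n]$. Put
$$t_1=n/1000,\qquad Z=\max_{t_1\le t\le2t_1}\big(W_\xi(t)-W_\xi(t_1)\big).$$
The variables $Y$ and $Z$ depend on different Poisson clocks, so they are independent. For an absolute integer constant $\sigma\ge1$ and all $h>0$,
$$\mathbb EY\le\sigma\sqrt n,\qquad \Pr(Z<h)\le\sigma(h+1)/\sqrt n.$$
The first bound is Doob's inequality. For the second, symmetry after the first passage of $h$ gives $\Pr(Z<h)\le\Pr(|W_\xi(t_1)|<h+R)$, and each value of $W_\xi(t_1)$ has probability $O(n^{-1/2})$.

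Consider a calm run. The holding and writing rules give
$$\theta'\le\theta^+/4+Y+O(\eta),$$
and the timer is at most $\theta^++Y+O(\eta)$ during quarter 1. Put $h=(\theta^++Y)/S+n^{1/3}$. We claim that $Z\ge h$ makes $M'$ dead.

The down move of $\xi$ is off when $\xi<-C_0\eta$, so $\xi(t_1)\ge-O(\eta)$. Hence by time $2t_1$ the flag reaches $0.9n$ or $h-O(\eta)$. In quarter 1 its down move is off between the levels $h-n^{1/3}/2$ and $0.9n$, so its slope there is at least $R/2$. Since $\eta=o(n^{1/3})$, it cannot leave this range at the bottom. It reaches $0.9n$ by time $3t_1$, which is within quarter 1. This proves the claim.

Successful runs that are not calm contribute $o(1)$ to $\mathbb EV'$. Therefore
$$\mathbb EV'\le\frac{\theta^+}4+\sigma\sqrt n+\frac{2B\sigma}{S}\big(\theta^++\sigma\sqrt n\big)+o(\sqrt n).$$
Take $B=8\sigma$ and $S=8B\sigma$. ∎

**Lemma 3.8.** *An $n$-calm run from any reachable marking of size $n$ reaches, within time $1000n$, a marking of size at most $n/2$ or a regular marking of size at most $10^5n$.*

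*Proof.* From time $n$ on, the overlaps are $O(n^{1/5})$. At time $n$, all registers lie in $[-10^5n,10^5n]$. By (3), they satisfy $|r|\le\rho+O(\eta)$ from time $21n$ on. If $\rho\le n/4$ at time $21n$, the size is at most $n/2$. Otherwise $n/4<\rho\le10^4n$, since the steps acting on the clock sum to $410$. By Lemma 3.4, a fourth quarter then ends within a further time $500n$. The marking at that moment is regular and has size at most $10^5n$. ∎

### 3.4. Proof of Correctness

A *chain* is a sequence $M_0,M_1,\dots$ of valid markings, each obtained from its predecessor by a successful round. We write $u_k$ for the unit of $M_k$.

Let $\Lambda$ be a large integer. Define $M^{(j)}$ as the canonical marking in which $u=\theta=\Lambda^{j+1}$ and $x$ encodes, after rounding, location $1$ with $J=j$ and all other values $0$. Its remaining registers are $0$, and $(a,b)=(20u-1,1)$. This marking is safe.

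**Lemma 3.9.** *In a chain, $u_{k+1}\ge1.009u_k$, and the cases follow a path in the control graph of $\Pi$. Moreover:*

1. *From its second visit to location $1$ on, the chain follows an execution of $\Pi$. It contains no check at which this execution has $g=0$.*
2. *If $M_0=M^{(j)}$ and $\Lambda$ is large enough, the chain follows the execution that starts with pass $j$. After every successful round from a marking of the chain, $q,z_i,w,g$ encode the next configuration up to an error of $\gamma u/4$.*

*Proof.* By Lemma 3.6(c), $u_k\ge1.009^ku_0$. Furthermore, round $k$ acts on the normalized coordinates $q/u$, $z_i/u$, $w/u$, $g/u$ as its case prescribes, up to an error $O(u_k^{-1/3})$. The new value of $q/u$ is a constant determined by the case, so the next location is correct.

Put $j^*=0$ in part 1 and $j^*=j$ in part 2. Call a counter *clean* once the chain has executed $c:=0$ on it. In part 2, all counters are clean from the start. As long as its tests are answered correctly, a clean counter has a true value $c\le j^*+k$ at $M_k$. Exact increments and decrements preserve $\beta^cz/u$, and a reset makes it $1$. Since $\beta^3<1.009$,
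$$|\beta^cz/u-1|\le\sum_{k\ge0}O\big(\beta^{j^*+k}u_k^{-1/3}\big)=O\big(\beta^{j^*}u_0^{-1/3}\big).$$
For large $n_0$ and $\Lambda$ this is at most $\gamma/4$. The wrong outcome of a test then has defect at least $(1-1/\beta-\gamma/4)u>2\gamma u$. By induction, all tests on clean counters are answered correctly. At the second visit to location $1$, all counters are clean.

Now consider a correctly executed pass $j'$ that starts at $M_k$. Then $j'\le j^*+k$. The pass resets $w$ and $g$ and afterwards executes at most $\mathit{st}(j')$ real instructions. Each of these at most doubles the error in $(w/u,g/u)$. Since $2^{\mathit{st}(j')}\le j'+1$, this error remains
$$O\big((j'+1)u_k^{-1/3}\big)=O\big(\beta^{j^*}u_0^{-1/3}\big)$$
until the next reset, which is again at most $\gamma/4$. At a check with true value $g=0$, the defect would thus be at least $(1-\gamma/4)u$, contrary to validity. ∎

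**Lemma 3.10.** *If $g_i(p)=1$ for all large $i$, then $N_\Gamma(p)$ is transient. Furthermore, one can compute $i_0$ such that, whenever $i\ge i_0$ and $g_i(p)=1$, the mean return time of $N_\Gamma(p)$ is at least $i$.*

*Proof.* Suppose that the checks of the passes $j,\dots,j'-1$ all have $g=1$, where $j'\le\infty$. Start in $M^{(j)}$. We show by induction that, as long as the rounds succeed, all markings at which the rounds of these passes start are safe.

They are balanced by Lemma 3.6(d). By Lemmas 3.9(2) and 3.6(c), the true case has defect at most $\gamma u/2$. It remains to bound the timer from below.

Let $s_k$ be the number of rounds since the timer was last filled. If $M_k$ belongs to pass $j+h$, then $s_k=O(j+h+1)$, whereas
$$u_k\ge\Lambda^{j+1}\,1.009^{h(h-1)/2}.$$
For large $\Lambda$, independent of $j$ and $h$, this gives $5^{s_k}\le u_k^{1/10}$. We include the bound $\theta_k\ge u_k5^{-s_k}/2$ in the induction. It implies $\theta\ge n^{4/5}$. It holds after a refill. In any other round, $\theta'\ge\theta/4-n^{2/3}\ge\theta/4.5$ and $u'\le1.011u$, so it is preserved.

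The scales grow geometrically, so the failure probabilities sum to less than $1/2$. With probability at least $1/2$, the net therefore completes all these passes, and $\rho>0$ throughout. For $j'=\infty$ this proves transience, since $M^{(j)}$ is reachable.

Now let $g_i(p)=1$, and take $j=j_i$ and $j'=j_{i+1}$. A sequence of $O(\Lambda^{j+1})$ free moves and cancellations leads from the empty marking to $M^{(j)}$ without returning. Each of its steps has probability bounded below by a constant. The last round of the passes lasts at least $1.009^{j'-j}$. So the mean return time is at least
$$2^{-O(\Lambda^{j+1})}\cdot1.009^{\,2^{2^j}-j}.$$
This exceeds $i$ from a computable point on. ∎

**Lemma 3.11.** *If $g_i(p)=0$ for infinitely many $i$, then $N_\Gamma(p)$ is recurrent. If $g_i(p)=0$ for all large $i$, it is ergodic.*

*Proof.* Call a marking *small* if its size is below $n_0$. There are finitely many small markings. We estimate the time needed to reach one.

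*Epochs.* From a marking $M$ that is not small, an *epoch* is a round if $M$ is regular. Otherwise it lasts until one of the outcomes of Lemma 3.8 occurs, in which case it is successful. An unfinished epoch is stopped at time $1000|M|$ and fails.

Let $M'$ be the marking at the end of the epoch. Each firing changes the size by $O(1)$, and the number of firings is bounded by a Poisson variable of mean $O(|M|)$. By (2) and the Cauchy–Schwarz inequality,
$$\mathbb E\big[(1+|M'|^4)\cdot\mathbf 1_{\text{the epoch fails}}\big]\le1/|M|.\tag{4}$$

*Attempts.* An *attempt* consists of successive epochs, up to the first that fails or ends in a small marking. By Lemmas 3.6, 3.8 and 3.9, the starting markings of its epochs form four consecutive groups, any of which may be empty:

1. non-regular markings, each at most half the size of the previous one;
2. a chain of non-dead markings, whose units grow geometrically and are within constant factors of their sizes;
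3. at most one regular marking that is neither valid nor dead;
4. dead markings, whose scales decrease geometrically.

So every interval $[2^k,2^{k+1})$ contains the starting sizes of only $O(1)$ epochs. Their reciprocals sum to $O(1/n_0)\le1/2$. Summing (4), we obtain for the final marking $M''$ of an attempt
$$\mathbb E\big[(1+|M''|^4)\cdot\mathbf 1_{\text{the attempt ends by a failure}}\big]\le1/2.\tag{5}$$

*Stretches.* A *stretch* is a maximal segment of the chain in group 2 that avoids location $1$. Suppose one starts at scale $n$. By Lemma 3.7, it has more than $k$ markings with probability $O(n2^{-k})$. In particular, it is almost surely finite. A successful round increases the scale by a factor of at most $1.05$, and $1.05^3<2$. So the largest scale $\bar n$ in the stretch satisfies, conditionally on the past,
$$\mathbb E\,\bar n^{\,e}=O(n^{e+1})\qquad(e=1,2,3).\tag{6}$$

*Recurrence.* Suppose that $g_i(p)=0$ infinitely often. Every execution of $\Pi$ from location $1$ then reaches a check with $g=0$. By Lemma 3.9(1), a chain visits location $1$ only finitely often. Hence every attempt is almost surely finite. By (5), it ends in a small marking with probability at least $1/2$. So repeated attempts reach a small marking almost surely.

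*Ergodicity.* Suppose that the check of pass $j$ has $g=0$ for all $j\ge\bar\jmath$. Constants may now depend on $\bar\jmath$. Consider the value of $J$ at the second visit of a chain to location $1$. If it is at least $\bar\jmath$, there is no third visit. Otherwise the chain ends after $O(1)$ further rounds.

Thus the chain consists of at most three stretches and $O(1)$ other markings. Apply (6) to the third, second and first stretch with $e=1,2,3$, respectively. It follows that the largest starting size in an attempt from $M$ has mean $O(|M|^4)$. The duration of the attempt is at most a constant times this size, so it too has mean $O(|M|^4)$.

Let $X_k$ be $1+|M|^4$ if a $k$-th attempt is needed and starts in $M$, and $0$ otherwise. By (5), $\mathbb EX_{k+1}\le\mathbb EX_k/2$. The mean time to reach a small marking is therefore $O(\sum_k\mathbb EX_k)<\infty$. ∎

### 3.5. Step 4: Eliminating the Rates

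So far we have relied on opposite moves having exactly equal rates. The next lemma removes this requirement.

**Lemma 3.12.** *From a reversible coin net $N$ one can construct an ordinary, live and reversible Petri net $\hat N$ with transitions $\mathit{hd},\mathit{tl}$ such that, for all positive rates, $\hat N$ is ergodic, null recurrent or transient exactly when $N(p)$ is.*

*If all rates are $1$ and $N(1/2)$ has finite mean return time $m$, then the initial marking of $\hat N$ has stationary probability at most $2/m$.*

*Proof.* The net $\hat N$ has the places of $N$ and a finite sequential controller, with one place per control state. The controller adds and removes tokens one at a time.

Its only sources of randomness are shared *gadgets*. A gadget has places $\mathit{ask},\mathit{yes},\mathit{no}$ and two transitions, which move a token from $\mathit{ask}$ to $\mathit{yes}$ and to $\mathit{no}$. The controller calls a gadget by marking $\mathit{ask}$ and waiting for the answer.

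One gadget consists of $\mathit{hd}$ and $\mathit{tl}$, and is a coin of bias $p$. The controller obtains a fair bit by tossing it in pairs until the two results differ.

In addition, each place $P$ of $N$ has a gadget whose yes-transition also takes and returns a token of $P$. If $P$ is empty, it answers no. Otherwise it answers yes with some probability $\alpha_P\in(0,1)$, which depends only on the rates. To *probe* $P$, the controller repeats the following.

- Draw a fair bit.
- If it is $0$, call the gadget of $P$. On yes, return *true*.
- If it is $1$, add a token to $P$, call the same gadget, and remove the token. On yes, return *false*.

If $P$ is marked, each iteration returns each answer with probability $\alpha_P/2$. So the probe returns *true* with probability exactly $1/2$, whatever the rates are. If $P$ is empty, it returns *false* almost surely. In both cases the mean number of iterations is at most $2/\alpha_P$.

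Let $2^k$ be at least the sum of the rates of $N$. From its initial state, the controller repeats the following *cycle*. Using $k$ fair bits, it selects each transition $\tau$ of $N$ with probability $\lambda(\tau)/2^k$, and otherwise idles. It probes the input places of $\tau$. If there are fewer than two, it uses fair bits for the missing probes. If both results are *true*, it tosses the coin of bias $p$ and performs the corresponding version of $\tau$.

In one cycle, an enabled $\tau$ fires with probability $\lambda(\tau)/2^{k+2}$, and a disabled one does not fire. So the markings between cycles form the uniformized chain of $N(p)$. The mean duration of a cycle, given its starting marking, lies between two positive constants. Hence the return time of $\hat N$ is almost surely finite, or has finite mean, exactly when this holds for $N(p)$.

Every cycle can be completed, so $\hat N$ is reversible. We delete the transitions that can never fire, which is effective [KM69]. The remaining net is live.

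Finally, let all rates of $\hat N$ be $1$. The uniformized chain has the same stationary distribution as $N(1/2)$, so its mean return time is $\lambda_0m\ge m$ cycles. At most two transitions of $\hat N$ are enabled at once, so a cycle lasts at least $1/2$ on average. This gives the last claim. ∎

**Remark 3.13.** The delays in $\hat N$ need not be exponential. Suppose that each transition, on becoming enabled, draws an independent delay from its own continuous distribution of finite mean, and that both transitions of each gadget can win their race. Every firing disables all transitions that were enabled, so the races are independent. The proof of the first claim then applies unchanged, with $p$ the probability that $\mathit{hd}$ beats $\mathit{tl}$. This covers delays drawn uniformly from overlapping time intervals.

### 3.6. Characterizing the Ergodic and Transient Parameters

*Proof of Theorem 3.1.* For part 1, let $f_k(p)$ be the probability that none of the first $k$ firings produces $M_{\rm init}$. This is a rational function of $p$, computable from $k$, without poles in $(0,1)$. The net is recurrent iff
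$$\forall i\ge1\ \exists k:\ f_k(p)<1/i,\tag{7}$$
and it is non-ergodic iff
$$\forall i\ge1\ \exists k:\ f_0(p)+\dots+f_k(p)>i.\tag{8}$$
Each strict inequality defines an effectively enumerable union of open rational intervals.

For part 2, take the generator $\Gamma$ of Lemma 3.2. By Lemma 3.11, $N_\Gamma(p)$ is ergodic for $p\in E_+$. By Lemma 3.10, it is transient for $p\in E_-$. For all other $p$ it is recurrent by Lemma 3.11 and has infinite mean return time by Lemma 3.10. Now apply Lemma 3.12. ∎

**Example 3.14.** The rationals in $(0,1)$ form an effectively $F_\sigma$ set, and so do the irrational algebraic numbers. Both properties are preserved by $p\mapsto p/(1-p)=\lambda(\mathit{hd})/\lambda(\mathit{tl})$ and its inverse. This gives the net described in the abstract. Likewise, there is a net that is ergodic when $p$ lies in the middle-third Cantor set and transient otherwise.

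## 4. Deciding Ergodicity

> **Ergodicity Problem**
>
> *Instance:* A reversible SPN with rational rates.
>
> *Question:* Is it ergodic, i.e., is its number of tokens bounded in probability?

The transience, recurrence and null recurrence problems are defined analogously.

**Theorem 4.1.** *Ergodicity and transience are $\Sigma^0_2$-complete. Recurrence and null recurrence are $\Pi^0_2$-complete. Hardness holds for one fixed ordinary, live and reversible net, in which one integer rate is the input and all other rates are $1$.*

*Proof.* Conditions (7) and (8), evaluated at the given rates, yield the upper bounds.

Let $A=\{e\mid\exists i\,\forall k\ \varphi(e,i,k)\}$ be $\Sigma^0_2$-complete, with $\varphi$ decidable. Put
$$E_+=\{1/(2e+2)\mid e\in A\},\qquad E_-=\{1/(2e+3)\mid e\in A\}.$$
Let $U_{e,i}$ be $(0,1)$ if $\varphi(e,i,k)$ fails for some $k$, and $(0,1)\setminus\{1/(2e+2)\}$ otherwise. These sets are uniformly enumerable, and their intersection is the complement of $E_+$. So $E_+$ is effectively $F_\sigma$, and likewise $E_-$.

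Take the net of Theorem 3.1, with all rates except $\lambda(\mathit{tl})$ equal to $1$. For $\lambda(\mathit{tl})=2e+1$ it is ergodic if $e\in A$ and null recurrent otherwise. For $\lambda(\mathit{tl})=2e+2$ it is transient if $e\in A$ and null recurrent otherwise. ∎

A reversible net is decisive with respect to $\{M_{\rm init}\}$, in the sense of [ABM07], iff it is recurrent. So decisiveness with respect to a finite set is undecidable already for constant weights. This strengthens the corresponding result of [FHY23] for polynomial weights.

One might hope to regain decidability by ignoring exceptional rates, or by asking only whether suitable rates exist. The next theorem rules out both.

**Theorem 4.2.** *From a Turing machine one can construct an ordinary, live and reversible net that is ergodic for all positive rates if the machine halts, and transient for all positive rates if it does not.*

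*Proof.* Let $(E_+,E_-)$ be $((0,1),\emptyset)$ if the machine halts, and $(\emptyset,(0,1))$ otherwise. We can describe both sets without knowing which case holds. For $E_+$, let $U_i$ be empty if the machine halts within $i$ steps, and $(0,1)$ otherwise. For $E_-$, enumerate $(0,1)$ into every $U_i$ when the machine halts. Apply Theorem 3.1. ∎

## 5. The Steady State

> **Steady-State Problem**
>
> *Instance:* A reversible SPN that is guaranteed to be ergodic, and a rational $\delta>0$.
>
> *Task:* Compute the stationary probability of $M_{\rm init}$ up to an additive error $\delta$.

**Theorem 5.1.** *No algorithm solves the steady-state problem, even for ordinary live nets in which all rates are $1$.*

*Proof.* Given a counter machine, let $\Gamma$ simulate it. If the machine halts, $\Gamma$ executes $w:=0$, $\ g:=\max(g,\chi(w))$, $\ g:=0$, and then idles. Thus $g_i=0$ for all $i$ if the machine runs forever. Otherwise $g_i=1$ for exactly one $i$, which exceeds the running time, and $g_i=0$ for the rest.

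By Lemmas 3.11 and 3.12, the net $\hat N_\Gamma$ with all rates $1$ is ergodic in both cases. The stationary probability of its initial marking is positive. By approximating it with increasing precision, we could find a rational lower bound $\delta_0>0$.

Suppose $g_i=1$. By Lemmas 3.10 and 3.12, either $i<i_0$ or $i\le2/\delta_0$. We would thus have a computable bound on the running time of a halting machine, which is impossible. ∎

## 6. Summary and Conclusions

### 6.1. Decidability Results

| Problem | Status |
|---|---|
| Boundedness of the token count over all runs | Decidable [KM69], also in dense time [AMM07] |
| Boundedness in probability (ergodicity) | $\Sigma^0_2$-complete (Theorem 4.1) |
| Transience | $\Sigma^0_2$-complete (Theorem 4.1) |
| Recurrence, null recurrence | $\Pi^0_2$-complete (Theorem 4.1) |
| Ergodicity for some, almost all, or all rates | Undecidable (Theorem 4.2) |
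| Steady state of an ergodic net | Not computable (Theorem 5.1) |

### 6.2. Conclusion and Future Work

Monotonicity makes boundedness decidable when delays are nondeterministic. Under random delays it places no restriction on how ergodicity can depend on a parameter. By Theorem 4.1, there is also no complete system of finite, mechanically checkable certificates, either for ergodicity or for its failure.

Our nets have many unbounded places, and we have not tried to reduce their number. The least number for which ergodicity is undecidable remains open. It would also be useful to know which structural restrictions, beyond those that give a product form, lead to effective ergodicity conditions.
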